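\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{\bf Cosingular quadratic complexes of every type and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine which quadratic line complexes have the same singular surface, with no restriction on the Segre symbol. We do the same for intersections of two quadrics in $\PP^{2m-1}$, $m\ge3$, where the singular surface becomes a quartic section of the spinor variety. The complexes cosingular to a given one form Klein's rational curve if and only if its singular hypersurface is reduced, and the reduced singular hypersurfaces form a smooth variety. We deduce that the Avritzer--Lange morphism $\pi:\cM_{qc}(\sigma)\to\cM_{ss}(\sigma)$ is, with explicit exceptions, the map forgetting a marked point of $\PP^1$. Finally we embed the moduli space of semistable binary forms of degree $2m$ in that of semistable quartic sections.
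\end{abstract}

\section{Introduction}

Fix a smooth quadric $G\subset\PP^{2m-1}$ with $m\ge3$, and let $\Sp$ be one of its two families of $(m-1)$-planes. By a {\it quadratic complex} we mean the intersection $X=F\cap G$ with a second quadric $F$. The planes of $\Sp$ on which $F$ degenerates form the {\it singular hypersurface} $S_X$, a quartic section of $\Sp$. Two complexes are {\it cosingular} if their singular hypersurfaces are equal. For $m=3$ we have $\Sp=\PP^3$, and these are the classical quadratic line complexes and their singular surfaces.

Put $A=G^{-1}F$. For $\rho\in\CC$ not an eigenvalue of $A$, let $X_\rho$ be the complex with operator $(A-\rho)^{-1}$, and put $X_\infty=X$. We call this family the {\it Klein curve} of $X$. Klein \cite{K} found that it consists of the complexes cosingular to $X$ when $X$ is a smooth line complex. The degenerate line complexes and their singular surfaces were worked out one species at a time by Weiler \cite{W}, Segre \cite{S} and Jessop \cite{J}, and families of cosingular complexes appear in that literature as well. Avritzer and Lange \cite{AL} introduced the moduli spaces $\cM_{qc}(\sigma)$ and $\cM_{ss}(\sigma)$ of line complexes and of singular surfaces with Segre symbol $\sigma$, and the morphism $\pi$ between them. For 23 symbols they computed, partly by computer, the dimension of the general fibre of $\pi$. It is 1 with a single exception. They describe the fibres themselves for $\sigma=[111111]$. The same problem occurs in electrodynamics, where $S_X$ is the Fresnel surface of a medium \cite{BFIH}. There Dahl \cite{D} proved the invariance under $A\mapsto A^{-1}$, and Favaro and Bergamin \cite{FB} treated the real media without birefringence.\\

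The first aim of this paper is to find the cosingular complexes for every $X$ and every $m\ge3$. The main result is the following (Theorem \ref{teo:cos}):

\begin{quote}
{\it The complexes cosingular to $X$ are exactly those of its Klein curve if and only if $S_X$ is a reduced divisor. This is the case if and only if $A$ has no eigenspace of dimension $\ge m$ and no isotropic eigenspace of dimension $m-1$.}
\end{quote}

\noindent
In the remaining cases we give closed formulas for $S_X$, and these determine the cosingular complexes. The result also holds infinitesimally and in families: the reduced singular hypersurfaces form a smooth locally closed subvariety of $|\cO_\Sp(4)|$, the base of a principal $PGL(2)$-bundle (Theorem \ref{teo:main}). If the quadric has odd dimension, a reduced singular hypersurface determines the complex uniquely (Corollary \ref{cor:odd}). The proof uses neither a list of Segre symbols nor a computer. We expand the equation of $S_X$ at a general point of $\Sp$, and read off the invariants of the line sections of an auxiliary quartic form. These invariants determine the form, and the form determines the Klein curve.

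Next we identify the moduli spaces. Let $\sigma$ have $r\ge3$ brackets, all of length $<m$, and let $\Gamma_\sigma$ be the group permuting equal brackets. Then $\pi$ is the forgetful map
$$
M_{0,r+1}/\Gamma_\sigma\longrightarrow M_{0,r}/\Gamma_\sigma ,
$$
so every fibre is an irreducible rational curve (Theorem \ref{teo:mod}). Here a symbol with only even entries has to be given a sign. A bracket of length $m$ makes $\cM_{ss}(\sigma)$ a point, which accounts for the exception in \cite{AL}.

In the last section we show that the semistable strata fit together to a closed embedding of the moduli space of binary forms of degree $2m$ in $|\cO_\Sp(4)|\git SO(2m)$ (Theorem \ref{teo:git}). In particular, the closure of the Kummer locus in the GIT moduli space of quartic surfaces is $\PP(2,4,6,10)$. For $m=3$, a finite map onto this closure comes from the classical parametrization of Kummer quartics by the Segre cubic (see \cite{Do,LM}); what we add is that it is an isomorphism.\\

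{\it Notation}: The ground field is $\CC$, and limits refer to the classical topology. We put $W=\CC^{2m}$ and $U=\CC^2$. A quadric, its quadratic form and its bilinear form share one letter. Points of $\Sp$ are regarded as $m$-dimensional isotropic subspaces $E\subset W$. Complexes, and likewise singular hypersurfaces, are {\it isomorphic} if they are equivalent under $SO(W)$. For $m=3$ this is projective equivalence in $\PP^3$. We write $\Conf_r$ for the space of $r$ ordered distinct points, and $M_{0,r}=\Conf_r(\PP^1)/PGL(2)$.

\section{The Segre symbol of a quadratic complex}

The operator $A=G^{-1}F$ is self-adjoint for $G$, and $X$ determines it up to the substitutions $A\mapsto aA+b$. Each eigenvalue of $A$ gives a {\it bracket}, the list of the sizes of its Jordan blocks. The collection of brackets is the {\it Segre symbol}. By the Segre normal form \cite[Chapter XIII]{HP}, $W$ is an orthogonal sum of Jordan blocks, each with a basis $e_1,\dots,e_k$ such that
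$$
(A-\lambda)e_i=e_{i-1},\qquad e_0=0,\qquad G(e_i,e_j)=\delta_{i+j,k+1}.
$$
Hence the eigenvalues and their brackets determine $A$ up to $O(W)$. The length of a bracket is the dimension of the eigenspace, and the eigenspace is isotropic exactly when the bracket has no entry 1.

If some block has odd size, changing the sign on that block commutes with $A$ and has determinant $-1$. So the $O(W)$-orbit of $A$ is one $SO(W)$-orbit. If all blocks have even size, then
$$
E_A=\sum_{\lambda,k}\ \ker(A-\lambda)^k\cap\im(A-\lambda)^k
$$
is a maximal isotropic subspace, spanned by the first halves of the above bases. The orbit then splits into two $SO(W)$-orbits, distinguished by the family of $E_A$. We give the symbol the sign $+$ if $E_A\in\Sp$ and the sign $-$ otherwise. From now on the sign is part of the Segre symbol.

It is convenient to allow the eigenvalue $\infty$. The form $G$ and an area form on $U$ make $W\otimes U=W\oplus W$ a symplectic space, in which the graph $\Lambda_A=\{(x,Ax)\}$ is Lagrangian. The group $PGL(2)=PGL(U)$ acts on the Lagrangian Grassmannian. On graphs it acts by
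$$
A\mapsto(aA+b)(cA+d)^{-1},
$$
which preserves the Segre symbol. Let $\cL$ be the open set of all $PGL(2)$-translates of graphs. It consists of the Lagrangians $\Lambda$ with $\Lambda\cap(W\otimes u)=0$ for some nonzero $u\in U$, and has dimension $m(2m+1)$. Each $\Lambda\in\cL$ has a Segre symbol and eigenvalues in $\PP^1$.

\begin{lem}\label{lem:strata}
Let $\sigma$ be a Segre symbol with $r$ brackets. The set $\cL(\sigma)$ of Lagrangians with this symbol is irreducible and locally closed. The eigenvalues define a surjective $PGL(2)$-equivariant morphism $\cL(\sigma)\to\Conf_r(\PP^1)/\Gamma_\sigma$, whose fibres are the $SO(W)$-orbits.
\end{lem}

\begin{proof}
We may work with graphs. The polynomial whose roots are the eigenvalues with a given bracket is obtained from the minors of $A-t$ by finitely many derivatives, greatest common divisors and exact divisions. Prescribing the degree at each step defines a locally closed set, on which all these polynomials depend algebraically on $A$. On this set $E_A$, if defined, varies continuously, so the sign is locally constant. The other assertions follow from the normal form, which exhibits $\cL(\sigma)$ as an image of $SO(W)\times PGL(2)\times\Conf_r(\CC)$.
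\end{proof}

\section{The singular hypersurface of a quadratic complex}

We recall some facts on the spinor variety $\Sp$. It has dimension $m(m-1)/2$, and the dual of its tautological bundle has determinant $\cO(2)$. Let $E\in\Sp$ and let $T$ be an isotropic complement, identified with $E^*$. The graphs $E_\Xi$ of the skew maps $\Xi:E\to T$ form an affine chart. Its complement is a hyperplane section, along which the entries of $\Xi$ have simple poles. The lines of $\Sp$ form one $SO(W)$-orbit, and those through $E$ are given by $\Xi=s\,u\wedge v$ with $u,v\in T$ and $s\in\PP^1$.

Put $V=H^0(\Sp,\cO(4))$. For $\Lambda\in\cL$, the determinant of the projection
$$
\Lambda\longrightarrow(W/E)\otimes U,\qquad E\in\Sp,
$$
is a section $\Delta_\Lambda\in V$, well defined up to a scalar. Let $S_\Lambda$ be its zero scheme. For a graph it is $\Delta_A(E)=\det(F|_E)$, so $S_{\Lambda_A}=S_X$. Since $GL(U)$ preserves $E\otimes U$, the scheme $S_\Lambda$ depends only on the $PGL(2)$-orbit of $\Lambda$. This is Klein's invariance: the complexes in the orbit of $\Lambda_A$ are the $X_\rho$, and they are all cosingular.

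We single out three classes of operators according to their eigenspaces $K$:
\begin{itemize}
\item[] {\it type} 0: $\dim K>m$, or $K$ is isotropic of dimension $m$ and meets every $E\in\Sp$;
\item[] {\it type} I: $\dim K=m$, and the operator is not of type 0;
\item[] {\it type} II: $K$ is isotropic of dimension $m-1$.
\end{itemize}
In type II the eigenvalue has multiplicity at least $2m-2$, so the three classes are disjoint. All other operators are called {\it ordinary}. These notions depend only on the Segre symbol, and we use them for symbols, complexes and Lagrangians too. In types I and II we subtract a scalar from $A$ so that $K=\ker A$. Then $F$ induces a nondegenerate form $\bar F$ on $W/K$.

In type I, let $D_K$ be the zero scheme of the section $\det(E\to W/K)$ of $\cO(2)$.

In type II, the form $q(Ax)=G(x,Ax)$ on $K^\perp=\im A=(W/K)^*$ is the inverse of $\bar F$. There are two maximal isotropic subspaces containing $K$. One of them, $E_1$, meets the members of $\Sp$ in even dimension, and the other, $E_2$, meets them in odd dimension. Let $H_K$ be the hyperplane section $\{E:E\cap E_1\ne0\}$. Fix $E_0\notin H_K$ and a generator $w_0$ of $E_0\cap E_2$. For $E\notin H_K$ the line $E\cap E_2$ has a unique generator $w(E)\in w_0+K$. In the chart given by $E_0$ and $T=E_1$, this is the surjective affine linear map $\Xi\mapsto w_0+\Xi w_0$ onto $w_0+K$.

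\begin{prop}\label{prop:types}
Let $X$ be a quadratic complex.

{\em(a)} $S_X=\Sp$ if and only if $X$ is of type {\em 0}.

{\em(b)} If $X$ is of type {\em I}, then $S_X=2D_K$.

{\em(c)} If $X$ is of type {\em II}, then $H_K$ is the only multiple component of $S_X$, and outside $H_K$ the equation of $S_X$ is $q(w(E))=0$. In this case $S_X$ is not twice a divisor.

{\em(d)} $S_X$ is a reduced divisor if and only if $X$ is ordinary.
\end{prop}

\begin{proof}
In type 0 every $E$ meets $K$, so $\Delta_A=0$. In type I we have $\det(F|_E)=\det\bar F\cdot\det(E\to W/K)^2$, which gives (b).

In type II and for $E\notin H_K$, the image of $E$ in $W/K$ is the hyperplane defined by $w(E)\in K^\perp$. Trivialize the tautological bundle by $E\simeq W/E_1$. The formula for the cofactors of $\bar F$ then shows that $\det(F|_E)$ is a nonzero constant times $q(w(E))$. This function has a pole of order at most 2 along $H_K$, so $S_X\ge2H_K$. The restriction of $q$ to the hyperplane $E_2\subset K^\perp$ has rank at least $m-1\ge2$. Hence $q\circ w$ is nonconstant and has no multiple factor. This proves (c).

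Conversely, let $Y=\Sp$ if $\Delta_A=0$, and otherwise let $Y$ be a multiple component of $S_X$, with its reduced structure. We claim that a general $E\in Y$ contains an eigenvector of $A$. The kernel of $F|_E$ is $N=\{x\in E:Ax\in E\}$. The derivative of $F|_E$ in the direction $\Xi$, evaluated at $x\in N$, is $2G(Ax,\Xi x)$. As the rank is constant along $Y$ near $E$, this vanishes for $\Xi\in T_EY$. So all the bivectors $x\wedge Ax$ with $x\in N$ lie in the annihilator of $T_EY$, which has dimension at most 1.

If $\dim N=1$, the differential of $\Delta_A$ at $E$ is a nonzero multiple of $x\wedge Ax$. It vanishes, so $x$ is an eigenvector. Now let $\dim N\ge2$ and suppose that $x\wedge Ax\ne0$ for general $x\in N$. Then all these $x$ and $Ax$ lie in one 2-dimensional subspace. That subspace must be $N$, so $N$ is invariant and again contains an eigenvector. This proves the claim.

Thus $Y\subset\{E:E\cap K\ne0\}$ for some eigenspace $K$. Containing a given isotropic vector is a condition of codimension $m-1$ on $E$. Therefore
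$$
\dim(\PP(K)\cap G)\ge m-1-\operatorname{codim}Y .
$$
If $Y=\Sp$, this forces type 0. If $Y$ is a divisor, it forces type I or II. This completes the proof of (a) and (d).
\end{proof}

\section{Quartic forms and their line sections}

A binary quartic $f_0x^4+4f_1x^3y+6f_2x^2y^2+4f_3xy^3+f_4y^4$ has the invariants
$$
I=f_0f_4-4f_1f_3+3f_2^2,\qquad
J=\det\begin{pmatrix}f_0&f_1&f_2\\ f_1&f_2&f_3\\ f_2&f_3&f_4\end{pmatrix},
$$
and the discriminant $\delta=I^3-27J^2$. Let $f$ be a quartic form on a space $T$ of dimension at least 3. The invariants of $f(xu+yv)$ are polynomials $I_f,J_f,\delta_f$ in $(u,v)\in T\times T$. For $\dim T=3$ they are forms on the dual plane, the classical contravariants of a plane quartic (see \cite{Do,PT}). We call $f$ {\it admissible} if it has no multiple factor and is not a polynomial in two linear forms.

\begin{prop}\label{prop:quartic}
Put $\kappa(f)=(I_f,J_f)$, and let $f$ be admissible.

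{\em(a)} If $\kappa(f')=\kappa(f)$, then $f'=f$.

{\em(b)} The differential of $\kappa$ at $f$ is injective.

{\em(c)} If $\kappa(f^{(k)})\to\kappa(f)$ for a sequence of quartic forms $f^{(k)}$, then $f^{(k)}\to f$.
\end{prop}

\begin{proof}
By Bertini's theorem, the restriction of $f$ to a general 3-dimensional subspace is admissible. Finitely many such restrictions determine a quartic form. So we may assume $\dim T=3$. Then $f$ defines a reduced plane curve which is not a union of concurrent lines. We prove (a) and (b) together, putting $f'=f+\epsilon h$ with $\epsilon^2=0$ in case (b).

The curve $\delta_f=0$ consists of the duals of the nonlinear components of $f$ and of the pencils of lines through the singular points. On a general tangent to a nonlinear component, $f$ has one double and two simple roots. At such a binary quartic $I$ and $J$ are nonzero, and $d\delta$ is a nonzero multiple of evaluation at the double root. In particular $\delta_f$ vanishes simply along the dual curves. Let $N$ be the product of the nonlinear factors of $f$. Then $N$ divides $f'$: in case (a) by biduality, and in case (b) by the description of $d\delta$. Write $f=NL$ and $f'=NL'$.

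\medskip\noindent{\bf Case 1}: $\deg N=4$. Here $f'=af$ with $a^2=a^3=1$, so $a=1$.

\medskip\noindent{\bf Case 2}: $\deg N=3$. For $c=x^3+y^3$ and $\lambda=px+qy$ we have
\begin{equation}\label{eq:cubic}
I(\lambda c)=\tfrac34\,pq,\qquad J(\lambda c)=-\tfrac1{16}(p^3+q^3).
\end{equation}
So for any binary cubic $c$ with distinct roots, $\lambda\mapsto(I(\lambda c),J(\lambda c))$ is the quotient map by a reflection group $S_3$. This group permutes the three factors of $c$ faithfully, and acts freely on the nonzero forms that do not divide $c$. Apply this to $c=N|_\xi$ and $\lambda=L|_\xi$, where $\xi$ is a line transversal to $f$. The quotient map is \'etale at $\lambda$, which gives (b). In case (a) we get $L'|_\xi=g_\xi(L|_\xi)$ for a unique permutation $g_\xi$ of $N\cap\xi$. It varies continuously with $\xi$, so it commutes with the monodromy of $N\cap\xi$. The monodromy is transitive and contains a transposition, so it is all of $S_3$. Hence $g_\xi=1$ and $L'=L$.

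\medskip\noindent{\bf Case 3}: $\deg N=2$. For binary quadrics $q=q_0x^2+2q_1xy+q_2y^2$ and $q'$, the invariant
$$
z(q,q')=\tfrac16(2q_1q_1'-q_0q_2'-q_2q_0')
$$
is a root of $4z^3-I(qq')z-J(qq')$. It suffices to check this for $q=2xy$, where it is immediate. Thus the polynomials $z(N,L)$ and $z(N,L')$ in $(u,v)$ are roots of $4z^3-I_fz-J_f$. The discriminant $16\delta_f$ of this cubic vanishes simply along the dual conic, so it is not a square. Therefore the cubic has only one root in $\CC(u,v)$, and this root is simple. In both cases it follows that $z(N,L'-L)=0$.

Choose coordinates in which $N$ is the sum of three squares. The last equation says that $P=L'-L$ has trace zero on every $N$-nondegenerate 2-dimensional subspace. Evaluating on the orthogonal vector gives $P=(\tr P)N$. Taking traces we get $P=0$.

\medskip\noindent{\bf Case 4}: $f=l_1l_2l_3l_4$. In case (a), $f'$ is also a product of four distinct linear forms. Up to a constant, $\delta_f$ is the product of the squares of the linear forms dual to the six points $l_i\cap l_j$. So the cycle $\sum_{i<j}l_i\cap l_j$ is the same for $f$ and $f'$. If it consists of six distinct points, the $l_i$ are the only lines containing three of them. Otherwise it is $3p+p_1+p_2+p_3$, and the lines are the three $\overline{pp_i}$ and $\overline{p_1p_2}$. Hence $f'=af$. Since $I_f$ and $J_f$ are nonzero on a general line through a node, $a=1$.

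Assertion (b) is an open $GL(T)$-invariant condition. There are two orbits of admissible products of four linear forms, and one lies in the closure of the other. So it suffices to treat $f=zc$ with $c=x^3+y^3$. Write $h=\sum z^kh_k(x,y)$ and restrict to the lines $z=\lambda(x,y)$. The terms of $h$ contribute to $dI$ and $dJ$ in different degrees in $\lambda$. We may therefore assume $h=z^kh_k$.

Let $k=0$. Taking for $\lambda$ the factors of $c$, the description of $d\delta$ shows that $h_0=\mu c$ for a linear form $\mu$. The quadratic form $I(\lambda c)$ in \eqref{eq:cubic} is nondegenerate, so $dI=0$ gives $\mu=0$.

Let $k\ge1$, so that $c$ is replaced by $c+\epsilon\lambda^{k-1}h_k$. Take $\lambda=x-sy$ and expand $c=\sum c_j\lambda^jy^{3-j}$. Then $c_j=c^{(j)}(s)/j!$, where binary forms are evaluated at $(s,1)$, and
$$
12\,I(\lambda c)=c_1^2-3c_0c_2,\qquad 432\,J(\lambda c)=9c_0c_1c_2-2c_1^3-27c_0^2c_3 .
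$$
For $k=4$ the equation $dJ=0$ reads $c^2h_4=0$. For $k=3$ the equation $dI=0$ reads $ch_3=0$. For $k=2$ it reads $2c'h_2=3ch_2'$. Then $h_2^3/c^2$ is constant, which forces $h_2=0$. For $k=1$ note that $\delta(\lambda c)$ is a constant times $\operatorname{disc}(c)\,c(s)^2$. So $d\delta=0$ makes $h_1/c$ constant, and then $dI=0$ gives $h_1=0$.

\medskip
It remains to prove (c). By (a) it is enough to show that the sequence is bounded. If it is not, then $f^{(k)}/\|f^{(k)}\|\to g\ne0$ along a subsequence, and $I_g=J_g=0$. So $g$ has a root of multiplicity at least 3 on every line, that is, $g=l^3l'$ with linear forms $l,l'$.

For large $k$ let $Y_k$ be the reduced curve defined by $\delta_{f^{(k)}}$. These curves converge to $\{\delta_f=0\}$. Fix a general projection of the dual plane. On $Y_k$ it has a bounded number of critical values, which we may assume to converge. Over a small disc avoiding their limits, $Y_k$ is a union of graphs of holomorphic functions. Along a subsequence these converge, together with their derivatives, to the branches of $\{\delta_f=0\}$. Hence for a general point $\xi$ of any component of $\{\delta_f=0\}$, the pair consisting of $\xi$ and the tangent line at $\xi$ is a limit of such pairs for the $Y_k$.

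The tangent line to $Y_k$ at $\xi_k$ is dual to a multiple root of $f^{(k)}|_{\xi_k}$. In the limit, the tangent line at $\xi$ is dual to a multiple root of $g|_\xi$, that is, to a point of $l$. So $l$ contains all nonlinear components and all singular points of $f$. Then $f$ consists of four concurrent lines, a contradiction.
\end{proof}

\section{The varieties of cosingular complexes}

Fix $E\in\Sp$ and an isotropic complement $T$. A Lagrangian $\Lambda$ with $E\notin S_\Lambda$ is the graph of a map $B:T\otimes U\to E\otimes U$, which we also regard as a bilinear map $T\times T\to\operatorname{End}(U)$. The graph is Lagrangian if and only if
$$
B=\alpha\cdot1+\beta,\qquad \alpha:\textstyle\bigwedge^2T\to\CC,\qquad \beta:S^2T\to\mathfrak{sl}_2 .
$$
So $(\alpha,\beta)$ are coordinates for $\Lambda$. On $\mathfrak{sl}_2$ put $\langle a,b\rangle=\frac12\tr(ab)$. The group $PGL(2)=SO(\mathfrak{sl}_2)$ fixes $\alpha$ and acts on the values of $\beta$. If we normalize $\Delta_\Lambda$ to be 1 at $E$, then
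$$
\Delta_\Lambda(E_\Xi)=\det(1-\Xi B).
$$
The linear term of this polynomial is $-2\tr(\Xi\alpha)$, so $S_\Lambda$ determines $\alpha$. The element $g_\alpha\in SO(W)$ which fixes $E$ pointwise and sends $t\in T$ to $t-\alpha t$ transforms $(\alpha,\beta)$ into $(0,\beta)$.

For $u,v\in T$ put $a=\beta(u,u)$, $b=\beta(u,v)$, $c=\beta(v,v)$, and
$$
f(u)=\langle a,a\rangle,\qquad
\tau(u,v)=\tfrac13\bigl(\langle b,b\rangle-\langle a,c\rangle\bigr),\qquad
\theta(u,v)=\tfrac12\tr(abc).
$$
Thus $f$ is a quartic form on $T$, and $\theta$ is a nonzero constant times the determinant of $(a,b,c)$. Let $\Phi=\langle\beta(\cdot),\beta(\cdot)\rangle$ be the Gram form of $\beta$ on $S^2T$. Writing $f_0,\dots,f_4$ for the coefficients of $f(xu+yv)$ as in Section 4, we find that the Gram matrix of $(a,b,c)$ is
\begin{equation}\label{eq:gram}
\begin{pmatrix}f_0&f_1&f_2-2\tau\\ f_1&f_2+\tau&f_3\\ f_2-2\tau&f_3&f_4\end{pmatrix}.
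\end{equation}
In particular $\Phi(u^2,v^2)=f_2-2\tau$. Squares span $S^2T$, so $\Phi$ is a linear function of the pair $(f,\tau)$.

\begin{lem}\label{lem:id}
Suppose $\alpha=0$. On the line $\Xi=s\,u\wedge v$ we have
\begin{equation}\label{eq:delta}
\Delta_\Lambda=1-6\tau s^2-4\theta s^3+(I_f-3\tau^2)s^4,\qquad \theta^2=4\tau^3-I_f\tau-J_f .
\end{equation}
The invariants of this quartic in $s$ are $I_f(u,v)$ and $J_f(u,v)$.
\end{lem}

For $m=3$ the last assertion corresponds to a classical fact: the four points of the singular surface on a line and the four tangent planes through it have the same cross ratio (see \cite{J}).

\begin{proof}
The image of $\Xi B$ lies in $(\CC u+\CC v)\otimes U$. Restricting to this space gives $\Delta_\Lambda=\det(1-sM)$ with
$$
M=\begin{pmatrix}-b&-c\\ a&b\end{pmatrix},\qquad
M^2=3\tau+\begin{pmatrix}\frac12[a,c]&[b,c]\\ [b,a]&-\frac12[a,c]\end{pmatrix}.
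$$
Here we used $xy+yx=2\langle x,y\rangle$ for $x,y\in\mathfrak{sl}_2$. Hence $\tr M=0$, $\tr M^2=12\tau$ and $\tr M^3=6\tr(abc)=12\theta$. The identity $\langle[x,y],[x',y']\rangle=4\langle x,y'\rangle\langle y,x'\rangle-4\langle x,x'\rangle\langle y,y'\rangle$ and \eqref{eq:gram} give
$$
\tr M^4=36\tau^2+\langle[a,c],[a,c]\rangle+4\langle[b,c],[b,a]\rangle=84\tau^2-4I_f .
$$
Newton's identities now yield the first formula. The determinant of \eqref{eq:gram} is $J_f+I_f\tau-4\tau^3$. It also equals $-\theta^2$, as one checks on the Pauli matrices. This is the second formula. Finally, the quartic in \eqref{eq:delta} has $I=(I_f-3\tau^2)+3\tau^2=I_f$ and $J=4\tau^3-I_f\tau-\theta^2=J_f$.
\end{proof}

\begin{lem}\label{lem:good}
Let $\Lambda\in\cL$ be ordinary. One can choose $E\notin S_\Lambda$ and $T$ such that $\alpha=0$, $\theta\not\equiv0$, $\beta$ is surjective and $f$ is admissible.
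\end{lem}

\begin{proof}
The divisor $S_\Lambda$ is reduced. By the transversality of a general translate \cite{Kl}, some line $\ell\subset\Sp$ meets it in four distinct points. Only finitely many involutions of $\ell$ preserve these four points. Choose $E\in\ell\setminus S_\Lambda$ fixed by none of them, and choose $T$ with $\alpha=0$. Write $\ell$ as $\Xi=s\,u\wedge v$. If $\theta(u,v)$ were zero, then by \eqref{eq:delta} the map $s\mapsto-s$ would be such an involution fixing $E$. So $\theta(u,v)\ne0$, and $\beta$ is surjective. Moreover $\delta_f(u,v)\ne0$ by Lemma \ref{lem:id}, so $f$ has no multiple factor.

Suppose $f$ is a polynomial in two linear forms $x,y$, and put $d=x(u)y(v)-x(v)y(u)$. Then $I_f=I_0d^4$ and $J_f=J_0d^6$, with constants satisfying $I_0^3\ne27J_0^2$. By \eqref{eq:delta}, the pair $(\tau/d^2,\theta/d^3)$ is a rational map from $T\times T$ to a smooth plane cubic. It is therefore constant. Hence $\Phi(u^2,v^2)=f_2-2\tau$ depends only on the values of $x$ and $y$ at $u$ and $v$.

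Since $m\ge3$, there is a $p\ne0$ in $T$ with $x(p)=y(p)=0$. By polarization, $\beta(p,t)$ is orthogonal to the image of $\beta$ for every $t\in T$. So $\beta(p,\cdot)=0$, which means $p\otimes U\subset\Lambda$. This contradicts $\Lambda\in\cL$.
\end{proof}

Let $\cL^\circ\subset\cL$ be the open set of ordinary Lagrangians, and let $Z\subset\PP(V)=|\cO_\Sp(4)|$ be the set of all reduced singular hypersurfaces.

\begin{teo}\label{teo:main}
The set $Z$ is a smooth locally closed subvariety of $\PP(V)$, of dimension $m(2m+1)-3$. The map $\cL^\circ\to Z$, $\Lambda\mapsto S_\Lambda$, is a principal $PGL(2)$-bundle.
\end{teo}

\begin{proof}
Let $\Lambda\in\cL^\circ$ and choose $E$ and $T$ as in Lemma \ref{lem:good}. The stabilizer of $\Lambda$ in $PGL(2)$ is trivial, because $\beta$ is surjective. We prove three further statements.

(1) {\it If $\Lambda'\in\cL$ and $S_{\Lambda'}=S_\Lambda$, then $\Lambda'$ lies in the orbit of $\Lambda$.} We have $\alpha'=0$. By Lemma \ref{lem:id}, the functions $\tau,\theta,I_f,J_f$ are the same for $\beta$ and $\beta'$. Proposition \ref{prop:quartic}(a) gives $f'=f$, hence $\Phi'=\Phi$. This form has rank 3, so $\beta'=\gamma\beta$ for some $\gamma\in O(\mathfrak{sl}_2)$. Then $\theta=\theta'=\det\gamma\cdot\theta$, so $\gamma\in PGL(2)$.

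(2) {\it The kernel of the differential at $\Lambda$ is the tangent space of the orbit.} Let $(\dot\alpha,\dot\beta)$ be in the kernel. Then $\dot\alpha=0$. Lemma \ref{lem:id} and Proposition \ref{prop:quartic}(b) give $\dot\tau=0$ and $\dot f=0$, hence $\dot\Phi=0$. As $\beta$ is surjective, this implies that $\dot\beta$ vanishes on $\ker\beta$. So $\dot\beta=\eta\beta$ for an endomorphism $\eta$ of $\mathfrak{sl}_2$, and $\eta$ is skew because $\dot\Phi=0$.

(3) {\it If $S_{\Lambda_k}\to S_\Lambda$, then $\gamma_k\Lambda_k\to\Lambda$ for suitable $\gamma_k\in PGL(2)$.} For large $k$ we have $E\notin S_{\Lambda_k}$, and $\alpha_k\to0$. Applying the elements $g_{\alpha_k}$, which tend to 1, we may assume $\alpha_k=0$. Lemma \ref{lem:id} and Proposition \ref{prop:quartic}(c) give $\Phi_k\to\Phi$ and $\theta_k\to\theta$. Choose $t_1,t_2,t_3\in S^2T$ such that the $\beta(t_i)$ are orthonormal. By Gram--Schmidt there are $\gamma_k\in O(\mathfrak{sl}_2)$ with $\gamma_k\beta_k(t_i)\to\beta(t_i)$. Since $\Phi_k\to\Phi$, it follows that $\gamma_k\beta_k\to\beta$. Comparing with $\theta_k\to\theta\not\equiv0$, we see that $\det\gamma_k=1$ for large $k$.

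By (2), a small analytic slice to the orbit of $\Lambda$ embeds in $\PP(V)$. By (3), its image is a neighbourhood of $S_\Lambda$ in $Z$. So $Z$ is a locally closed complex submanifold. It is also constructible, hence a smooth locally closed subvariety. The morphism $\cL^\circ\to Z$ is smooth by (2). By (1) and the triviality of the stabilizers, $PGL(2)\times\cL^\circ\to\cL^\circ\times_Z\cL^\circ$ is a bijective morphism of smooth varieties, and so an isomorphism.
\end{proof}

\begin{teo}\label{teo:cos}
Let $X$ be any quadratic complex in $\PP^{2m-1}$, $m\ge3$. Every complex cosingular to $X$ has the same type as $X$.

{\em(a)} If $X$ is ordinary, the complexes cosingular to $X$ are exactly the $X_\rho$, where $\rho\in\PP^1$ is not an eigenvalue of $A$. They are pairwise distinct.

{\em(b)} All complexes of type {\em 0} are cosingular. Two complexes of type {\em I} are cosingular if and only if $D_K=D_{K'}$. Two complexes of type {\em II} are cosingular if and only if $H_K=H_{K'}$ and the polynomials $q\circ w$ and $q'\circ w'$ are proportional.

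{\em(c)} If $X$ is not ordinary, the complexes cosingular to $X$ form a family of dimension at least $2$.
\end{teo}

\begin{proof}
The first assertion and (b) follow from Proposition \ref{prop:types}. Part (a) follows from Theorem \ref{teo:main}, since $\rho$ labels the coset of a M\"obius transformation modulo the affine group.

For (c) it suffices to find a family of operators of dimension at least 4 with the same singular hypersurface. In type 0 take all operators of rank $m-1$. In type I let $\bar F$ vary. In type II let $q$ vary while keeping $q|_{E_2}$ fixed, which leaves $m+1$ parameters.
\end{proof}

The hypothesis $m\ge3$ is necessary. For $m=2$ the Klein curves depend on 7 parameters, whereas $|\cO_\Sp(4)|=\PP^4$.

Now let $G_0$ be a nondegenerate form on a space $W_0$ of dimension $2m-1\ge5$, and let $X_0=F_0\cap G_0$. Its singular hypersurface is defined by $\det(F_0|_{E'})$ on the variety of $(m-1)$-dimensional isotropic subspaces $E'\subset W_0$.

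\begin{cor}\label{cor:odd}
If the singular hypersurface of $X_0$ is a reduced divisor, then no other complex in $G_0$ has the same singular hypersurface.
\end{cor}

\begin{proof}
Let $W=W_0\oplus\CC e$ be an orthogonal sum with $G(e,e)=1$. The map $E\mapsto E'=E\cap W_0$ identifies $\Sp$ with the variety of the $E'$. Put $A_0=G_0^{-1}F_0$ and $\Lambda=\Lambda_{A_0}\oplus\CC(0,e)\in\cL$. The map $W_0\to W/E$ is surjective with kernel $E'$, and $W/(E+\CC e)=(E')^*$. So $\Delta_\Lambda(E)$ is $\det(F_0|_{E'})$ up to a constant.

By Theorem \ref{teo:main}, a cosingular complex has the Lagrangian $\Lambda'=\gamma\Lambda$ for some $\gamma\in PGL(2)$. Since $e$ is not isotropic, a Lagrangian contains $e\otimes u$ for at most one point $u\in\PP^1$. Hence $\gamma$ fixes $\infty$, and the two complexes are equal.
\end{proof}

\section{Moduli spaces of complexes and singular hypersurfaces}

Let $R(\sigma)$ be the variety of complexes with Segre symbol $\sigma$, and let $Z_\sigma\subset\PP(V)$ be the set of their singular hypersurfaces. We denote by $\cM_{qc}(\sigma)$ and $\cM_{ss}(\sigma)$ their quotients by $SO(W)$. Thus, in place of the equisingular stratum used in \cite{AL}, we take the hypersurfaces that actually occur. If $\sigma$ has at most two brackets, both spaces are points by Lemma \ref{lem:strata}. We shall use the following criterion \cite[Theorem 4.2]{PV}: a surjective morphism from an irreducible variety to a normal variety, whose fibres are the orbits of an algebraic group, is a geometric quotient.

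\begin{teo}\label{teo:mod}
Let $\sigma$ be a Segre symbol with $r\ge3$ brackets, not of type {\em 0}. Both moduli spaces exist as geometric quotients, and $\cM_{qc}(\sigma)\simeq M_{0,r+1}/\Gamma_\sigma$.

{\em(a)} If $\sigma$ has no bracket of length $m$, then $\cM_{ss}(\sigma)\simeq M_{0,r}/\Gamma_\sigma$, and $\pi$ forgets the last point. Let $C\subset\PP^1$ be a set of $r$ points labelled by the brackets, and $\operatorname{Aut}(C)\subset PGL(2)$ its group of label-preserving symmetries. The reduced fibre of $\pi$ over $C$ is $(\PP^1\setminus C)/\operatorname{Aut}(C)$.

{\em(b)} If $\sigma$ has a bracket of length $m$, then $\cM_{ss}(\sigma)$ is a point, and the fibre of $\pi$ has dimension $r-2$.

Moreover, for ordinary symbols the varieties $Z_\sigma$ are pairwise disjoint.
\end{teo}

\begin{proof}
The graphs in $\cL(\sigma)$ form a principal bundle over $R(\sigma)$ under the affine group. By Lemma \ref{lem:strata}, the eigenvalues together with $\infty$ therefore define a surjective morphism $R(\sigma)\to M_{0,r+1}/\Gamma_\sigma$, whose fibres are the $SO(W)$-orbits. The criterion shows that it is a geometric quotient.

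Let $\sigma$ be ordinary. By Theorem \ref{teo:main}, $Z_\sigma$ is locally closed and $\cL(\sigma)\to Z_\sigma$ is a principal $PGL(2)$-bundle. Also, distinct symbols give disjoint sets $Z_\sigma$. So the morphism of Lemma \ref{lem:strata} descends to $Z_\sigma\to M_{0,r}/\Gamma_\sigma$. Its fibres are the $SO(W)$-orbits, and the criterion applies again. If $\sigma$ is of type II, then $r=3$. In that case $\cL(\sigma)$ is one orbit of $SO(W)\times PGL(2)$, so $\cM_{ss}(\sigma)$ is a point, as is $M_{0,3}$. The description of the fibres follows, because the fibre of $M_{0,r+1}\to M_{0,r}$ over $C$ is $\PP^1\setminus C$.

In case (b) we have $S_X=2D_K$. The rank of $G|_K$ is the number of entries 1 in the bracket, and it is positive since $r>1$. By Witt's theorem, subspaces of given dimension and positive rank form one $O(W)$-orbit. They form one $SO(W)$-orbit as well, because $K$ is preserved by the reflection in a nonisotropic vector of $K$.
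\end{proof}

Let $m=3$. Table 6.2 lists all line complexes that are not ordinary, with their singular surfaces up to projective equivalence. Together with Theorems \ref{teo:cos} and \ref{teo:mod}, it decides for any two line complexes whether their singular surfaces are isomorphic.

\stepcounter{teo}
\begin{center}
{\bf Table 6.2}\\[6pt]
\begin{tabular}{c|l|c}
type & Segre symbols & equation of $S_X$\\
\hline\hline
0 & a bracket of length $\ge4$; $[(222)]^+$ & $0$\\ \hline
I & a bracket $(111)$ & $(xy+zt)^2$\\
I & a bracket $(211)$, $(311)$ or $(411)$ & $x^2y^2$\\
I & $[(221)1]$, $[(321)]$, $[(222)]^-$ & $x^4$\\ \hline
II & $[(22)11]$, $[(22)2]^-$ & $x^2(x^2+yz)$\\
II & $[(22)(11)]$, $[(22)2]^+$ & $x^2yz$\\
II & $[(32)1]$, $[(42)]^-$ & $x^2(y^2+xz)$\\
II & $[(42)]^+$ & $x^2(x^2+y^2)$\\
II & $[(33)]$ & $x^3y$
\end{tabular}
\end{center}

In type I, the quadric $D_K$ is swept out by the lines parametrized by $\PP(K)\cap G$. It is smooth, a pair of planes or a double plane, according as $G|_K$ has rank 3, rank 2 or rank at most 1. In type II, Proposition \ref{prop:types} gives the equation $x^2q(x,y,z)$, where $x,y,z$ are coordinates on $E_2\in\Sp$ and $K=\{x=0\}$. One obtains the table by evaluating $q(Av)=G(v,Av)$ in the Segre normal form.

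\begin{rem}
Two statements of \cite{AL} need to be adjusted. Without its sign, the symbol $[222]$ defines a moduli space $\cM_{qc}$ with two components. And \cite[Proposition 8.7]{AL}, according to which the $X_\rho$ are pairwise non-isomorphic, holds exactly when $\operatorname{Aut}(C)$ is trivial. For example, $X_0\simeq X_\infty$ if the eigenvalues are the sixth roots of unity.
\end{rem}

\section{Semistable singular hypersurfaces}

We need three results of Luna on a reductive group $\mathcal G$ acting on affine varieties.

\begin{itemize}
\item[(L1)] If a reductive subgroup with finite normalizer fixes a point, the orbit of that point is closed \cite{L2}.
\item[(L2)] An equivariant morphism is finite if it has finite fibres, maps closed orbits to closed orbits, and induces a finite morphism of the quotients \cite[Chapter I]{L1}.
\item[(L3)] At a point of a smooth variety with closed orbit, the quotient by $\mathcal G$ is \'etale locally the quotient of the normal space of the orbit by the stabilizer \cite[Chapter III]{L1}.
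\end{itemize}

\begin{lem}\label{lem:ss}
The section $\Delta_A\in V$ is semistable for $SO(W)$ if and only if every eigenvalue of $A$ has multiplicity at most $m$. If $A$ is diagonalizable, the orbit of $\Delta_A$ is closed.
\end{lem}

\begin{proof}
Let $A$ be diagonalizable. The sign changes of determinant 1 in an orthonormal eigenbasis form a finite group which fixes $\Delta_A$. Its normalizer permutes the coordinate axes and is therefore finite. So the orbit is closed by (L1).

For arbitrary $A$, the one-parameter group given on each Jordan block by $e_i\mapsto t^{k+1-2i}e_i$ lies in $SO(W)$ and contracts $A$ to its semisimple part $A_s$. Hence $\Delta_A$ is semistable if and only if $\Delta_{A_s}\ne0$. Now apply Proposition \ref{prop:types}(a).
\end{proof}

For $m=3$ this shows that the surfaces with the symbols $[411]$, $[(31)11]$, $[(22)11]$ and $[(211)11]$ are unstable, contrary to \cite[Lemma 6.3(b)]{AL}. The proof of Theorem \ref{teo:mod} did not require semistability.

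Let $\cB=\PP^{2m}\git SL(2)$ be the moduli space of semistable binary forms of degree $2m$. Recall that such a form is semistable if all its roots have multiplicity $\le m$, and stable if they all have multiplicity $<m$.

\begin{teo}\label{teo:git}
The assignment $\det(\lambda F+\mu G)\mapsto S_X$ defines a closed embedding
$$
\cB\hookrightarrow\PP(V)\git SO(W).
$$
Every semistable limit of singular hypersurfaces is the singular hypersurface of a quadratic complex.
\end{teo}

\begin{proof}
The determinant of $\Lambda\to W\otimes(U/\CC u)$ is a binary form of degree $2m$ in $u$. It defines a morphism $\chi:\cL\to\PP^{2m}$, which on graphs is the characteristic polynomial. The coefficients of this polynomial generate the $SO(W)$-invariants of self-adjoint operators, as one sees by restricting to diagonal matrices. So $\chi$ is a good quotient by $SO(W)$. Both $\chi$ and $\Delta$ are linear in the Pl\"ucker coordinates of $\Lambda$. Hence for each invariant form $P$ on $V$ we have $P(\Delta_\Lambda)=\tilde P(\chi(\Lambda))$, where $\tilde P$ is an invariant of binary forms of the same degree. By Lemma \ref{lem:ss}, the $\tilde P$ of positive degree have no common zero on $\cB$. They define a morphism $\cB\to\PP(V)\git SO(W)$. It is finite, since an ample bundle pulls back to an ample bundle.

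Let $\cL^{ss}$ be the preimage under $\chi$ of the semistable forms, and put $\cY=\cL^{ss}\git PGL(2)$. Then $\cY\git SO(W)=\cB$, and $\Lambda\mapsto S_\Lambda$ induces an affine equivariant morphism
$$
\psi:\cY\longrightarrow\PP(V)^{ss}.
$$
We show that $\psi$ is a closed embedding. This gives the second assertion directly, and the first by passing to invariants.

The closed $SO(W)$-orbits in $\cY$ come from diagonalizable operators with polystable characteristic polynomial. By Lemma \ref{lem:ss}, $\psi$ maps them to closed orbits. They are of two kinds. In the first, $\chi(\Lambda)$ is stable. Lagrangians with stable $\chi$ are ordinary, and they form a saturated open subset of $\cL^{ss}$. So by Theorem \ref{teo:main}, the fibre of $\psi$ through such a point is a single reduced point. In the second kind,
$$
\Lambda=\Lambda^K:=\{(x,y):x\in K,\ y\in K^\perp\}
$$
with $K$ nondegenerate of dimension $m$, and $S_\Lambda=2D_K$.

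We claim that $\psi$ is unramified at $[\Lambda^K]$. The $PGL(2)$-orbit of $\Lambda^K$ is closed in $\cL^{ss}$, with stabilizer $\CC^*$. Its normal space is
$$
S^2_0K\ \oplus\ (K\otimes K^\perp)\ \oplus\ S^2_0K^\perp
$$
with weights $1,0,-1$, where $S^2_0$ denotes the self-adjoint operators of trace zero. Put $n=\dim S^2_0K$. By (L3), the Zariski tangent space of $\cY$ at $[\Lambda^K]$ has dimension $m^2+n^2$.

The image of $d\psi$ is a representation of $\Pi=SO(K)\times SO(K^\perp)$. It contains the tangent space of the $SO(W)$-orbit of $2D_K$. This is a nonzero quotient of the irreducible representation $K\otimes K^\perp$, so it has dimension $m^2$. Next take $A_1\in S^2_0K$ and $A_2\in S^2_0K^\perp$, and consider the curve
$$
\Lambda_s=\{(x+A_2y,\ sA_1x+y):x\in K,\ y\in K^\perp\}.
$$
At $s=0$ its image in $\cY$ is $[\Lambda^K]$. The points of $\Sp\setminus D_K$ are graphs of anti-isometries $\phi:K\to K^\perp$, and they form a torsor under $SO(K)$. On this set
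$$
\Delta_{\Lambda_s}/\Delta_{\Lambda^K}=\det(1-s\,\phi^{-1}A_2\phi A_1).
$$
So the image of $d\psi$ contains the functions $\tr(\phi^{-1}A_2\phi A_1)$, taken modulo constants. They are the matrix coefficients of $S^2_0K$, which is irreducible and nontrivial because $m\ge3$. Hence they span an irreducible representation of $\Pi$ of dimension $n^2\ne m^2$. Thus $d\psi$ has rank $m^2+n^2$, which proves the claim.

The ramification locus of $\psi$ is closed and invariant, and contains no closed orbit. It is therefore empty. By (L2), applied over the affine sets $P\ne0$, the morphism $\psi$ is finite. So the points of the fibre over $2D_K$ have closed orbits, and are of the form $[\Lambda^{K'}]$. The connected group $\Pi$ fixes each point of this finite fibre, and hence preserves $K'$. Thus $K'=K$ or $K'=K^\perp$, and the fibre is the single reduced point $[\Lambda^K]$.

We have shown that every nonempty fibre over a point with closed orbit is one reduced point. The cokernel of $\cO_{\PP(V)^{ss}}\to\psi_*\cO_\cY$ therefore has a closed invariant support containing no closed orbit. So it is zero, and $\psi$ is a closed embedding.
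\end{proof}

For $m=3$ the singular surfaces of smooth complexes are the Kummer quartics, and the moduli space of binary sextics is $\PP(2,4,6,10)$ (see \cite{Do,LM}). We obtain:

\begin{cor}
The closure of the locus of Kummer quartics in $\PP^{34}\git SL(4)$ is isomorphic to $\PP(2,4,6,10)$. In particular it is normal.
\end{cor}

\end{document}
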